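# On Deep Estimation in Ill-Posed Inverse Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Many unknown functions are observed only after an operator has smoothed them. Liu, Shang and Cheng (2020) showed that fully connected ReLU networks learn the latent compositional structure of a directly observed regression function at the optimal rate. To our knowledge, the optimal rate under indirect observation has remained open. We determine it, up to logarithmic factors, for compositions of any depth and smoothness, any finite degree of ill-posedness, and Sobolev losses of nonnegative order. The rate is not determined by the intrinsic smoothness and dimension that govern regression. It can be polynomially slower than the rate of every single layer, because an outer layer can shift the complexity of an inner layer to high frequencies. One network estimator attains the rate without knowing the structure. We also obtain the optimal rate for recovering a compositional potential in the Schrödinger equation.

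## 1. Introduction

Indirect observation arises in tomography, instrumental regression and coefficient recovery for differential equations. Suppose the forward operator smooths by $a$ derivatives. A $p$-smooth function of $d$ variables can then be estimated in $H^s$ at the rate $n^{-(p-s)/(2p+2a+d)}$ (Donoho, 1995; Mair and Ruymgaart, 1996; Chen and Reiss, 2011). This rate deteriorates quickly with $d$.

In direct regression, deep networks avoid this deterioration when the target is a composition of simpler functions (Bauer and Kohler, 2019; Schmidt-Hieber, 2020; Kohler and Langer, 2021). Liu, Shang and Cheng (2020) proved this for fully connected networks with flexible depth and width, and used the result to learn instruments in a linear model. Their key idea is to combine the approximation theorem of Lu et al. (2021) with a pseudo-dimension bound. A network then reproduces a hidden composition at the statistical cost of its most complex layer.

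Less is known for inverse problems. Kim et al. (2025) obtain optimal rates for deep instrumental regression over Besov classes. The closest work on compositional classes is Abraham and Deo (2023), who study deep Gaussian process priors. They prove a prediction bound at the regression rate and convert it through a stability estimate. They also identify an obstacle to using the smoothing of the operator: the relevant negative Sobolev norms do not behave well under composition.

We find the minimax rate. Suppose layer $i$ has smoothness $p_i\ge1$ and each of its components depends on $t_i$ variables. The rate is then

$$
\max_i\; n^{-\frac{p_i-s}{2p_i+2a+T_i}},\qquad T_i=\max\Big\{t_i,\ \max_{u<i}\frac{t_u}{p_u}\Big\}.
$$

Layers with $p_i<1$ are covered in Section 4. The terms $t_u/p_u$ couple different layers. They have no effect when $a=s=0$, but they can determine the rate otherwise.

For the upper bound we apply the idea of Liu, Shang and Cheng separately at each frequency. The main new step, Lemma 1, shows that the high-frequency part of a composition is captured by a much smaller network than the composition itself. For the lower bound we encode information in the phase of a rapidly oscillating outer layer. A related device, displacing an inner function under a narrow outer bump, appears in the sup-norm lower bound of Juditsky, Lepski and Tsybakov (2009).

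Section 2 gives the model and Section 3 the estimator. Section 4 states the matching bounds and compares them with earlier rates. Section 5 treats a nonlinear problem. Proofs are in the Appendix.

## 2. Linear Inverse Regression Model

Let $Q=[0,1]^d$. We observe $n$ independent copies of $(Y,Z)$ with

$$
Y=(Kf)(Z)+\xi, \tag{2.1}
$$

where $K:L^2(Q)\to L^2(\mathbb P_Z)$ is linear. Write $\|\cdot\|_{-a}$ for the norm of the dual of $H^a(Q)$.

**Assumption 1.** The operator $K$ and the law of $Z$ are known. For some $a\ge0$ and $\kappa\ge1$:

(i) $\mathbb E(\xi\mid Z)=0$, $\mathbb E(\xi^2\mid Z)\le\kappa$, and $\|Kg\|_\infty\le\kappa\|g\|_\infty$.

(ii) $\kappa^{-1}\|g\|_{-a}\le\|Kg\|_{L^2(\mathbb P_Z)}\le\kappa\|g\|_{-a}$ for all $g\in L^2(Q)$.

Part (ii) is the usual link condition. It holds with $a=0$ for regression with a design density bounded above and below. It holds with $a=(d-1)/2$ for the Radon transform (Natterer, 1986). With $Kg=\mathbb E\{g(X)\mid Z\}$, model (2.1) is the reduced form of nonparametric instrumental regression with a known first stage.

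For $\phi\in H^a(Q)$, part (ii) shows that $Kg\mapsto\langle g,\phi\rangle$ is a linear functional of norm at most $\kappa\|\phi\|_{H^a}$. Its Riesz representer $\psi_\phi$ is an instrument for $\phi$. For bounded $f$,

$$
\mathbb E\{Y\psi_\phi(Z)\}=\langle f,\phi\rangle,\qquad \mathbb E\{Y^2\psi_\phi^2(Z)\}\lesssim\|\phi\|_{H^a}^2 . \tag{2.2}
$$

**Notation.** The norm and inner product of $L^2(Q)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Constants in $\lesssim$ and $\asymp$ depend only on fixed model parameters, and $\lessapprox$ also allows a fixed power of $\log n$. For $g$ on $\mathbb R^d$, let $\omega_k(g,\ell)=\sup_{|\mathbf v|\le\ell}\|\Delta_{\mathbf v}^kg\|_\infty$, where $\Delta_{\mathbf v}^k$ is the $k$th forward difference.

## 3. Deep Multiscale Estimation

Fix an integer $r$. Take an orthonormal wavelet basis of $L^2(Q)$ with $C^{r+1}$ elements and at least $r$ vanishing moments (Cohen, Daubechies and Vial, 1993). Let $\Pi_0$ project onto the coarsest space and $\Pi_j$ onto the $j$th detail space.

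Let $\mathcal F(L,W)$ be the fully connected ReLU networks of depth $L$ and width $W$, clipped to $[-\log n,\log n]$. For $1\le k\le\log_2n$, choose any positive integers $l_k,w_k$ with $2^k\le l_kw_k\le2^{k+1}$. Let $\mathcal N_k$ be a smallest $n^{-1}$-net, in $L^2(Q)$, of

$$
\mathcal F\big(l_k\lceil\log n\rceil^6,\ w_k\lceil\log n\rceil^{2d+4}\big).
$$

Put $N_k=1+\sum_{k'\le k}|\mathcal N_{k'}|$ and $B_k=\lceil16\log(nN_k)\rceil$. Retain only those $k$ with $B_k\le n$. The following two stages are run for each $0\le j\le J=\lceil\log^2n\rceil$.

**Stage 1.** Form the candidates $\mathcal G_j=\{0\}\cup\bigcup_k\Pi_j\mathcal N_k$. For $g\ne0$, let $k(g)$ be the least $k$ with $g\in\Pi_j\mathcal N_k$, and put

$$
\operatorname{pen}(g)=2^{ja}(\log n)\sqrt{B_{k(g)}/n}.
$$

Set $k(0)=\operatorname{pen}(0)=0$. For distinct candidates, let $\phi_{gg'}=(g-g')/\|g-g'\|$. Let $\hat\mu_{gg'}$ be the median of means of the variables $Y_i\psi_{\phi_{gg'}}(Z_i)$, using $B_{k(g)\vee k(g')}$ blocks.

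**Stage 2.** Let $\hat f_j$ minimize over $\mathcal G_j$ the criterion

$$
C_j(g)=\max_{g'\ne g}\big\{|\hat\mu_{gg'}-\langle g,\phi_{gg'}\rangle|-\operatorname{pen}(g')\big\}+\operatorname{pen}(g).
$$

The estimator is $\hat f=\sum_{j\le J}\hat f_j$.

Stage 2 is a minimum-distance rule of Yatracos type (Devroye and Lugosi, 2001). Estimating coefficients through instruments follows Donoho (1995). The estimator uses neither the compositional structure nor the loss. It involves an exhaustive search, and we make no claim of computational efficiency.

## 4. Asymptotic Theory

### 4.1 Rate of Convergence

**Definition 1.** Let $p>0$ and $k=\lceil p\rceil-1$. A function on a Euclidean space belongs to $\mathcal H^p(R)$ if its derivatives of order at most $k$ are bounded by $R$, and those of order $k$ are $(p-k)$-Hölder with constant $R$.

**Definition 2.** The class $\mathcal{CS}=\mathcal{CS}(L_*,\mathbf d,\mathbf t,\mathbf p,R)$ consists of the functions $f=g_{L_*}\circ\cdots\circ g_0$ with $g_i:\mathbb R^{d_i}\to\mathbb R^{d_{i+1}}$, $d_0=d$ and $d_{L_*+1}=1$. Each component of $g_i$ belongs to $\mathcal H^{p_i}(R)$ and depends on at most $t_i$ coordinates.

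Put $\bar p_i=p_i\vee1$, $\alpha_i=\prod_{k<i}(p_k\wedge1)$ and $\alpha=\alpha_{L_*+1}$. Define

$$
P_i=\alpha\bar p_i,\qquad T_i=\max\Big\{\alpha_it_i,\ \max_{u<i}\frac{\alpha_ut_u}{\bar p_u}\Big\},\qquad \tau(b)=\max_i\frac{b+T_i}{P_i}.
$$

The number $P_{\min}=\min_iP_i$ is the Hölder smoothness of the class. For $0\le s<P_{\min}$, our rate is

$$
\epsilon_n(a,s)=\max_{0\le i\le L_*}n^{-\frac{P_i-s}{2P_i+2a+T_i}}. \tag{4.1}
$$

The usual effective smoothness of layer $i$ is $p_i^*=p_i\prod_{k>i}(p_k\wedge1)=P_i/\alpha_i$. Hence $\tau(0)=\max_it_i/p_i^*$, and $\epsilon_n(0,0)$ is the known regression rate.

**Assumption 2.** The parameters of $\mathcal{CS}$ are fixed, $t_i\le\min(d_0,\ldots,d_i)$ for every $i$, and $r\ge\max\{a,2\lceil\max_ip_i\rceil\}$.

The condition on $t_i$ is the nondegeneracy condition of Schmidt-Hieber (2020).

For $\boldsymbol\delta\in(0,1]^{L_*+1}$, let $f^{\boldsymbol\delta}$ be the composition obtained by smoothing layer $u$ at scale $\delta_u$, as in (F2) of the Appendix. It has about $\max_u\delta_u^{-t_u}$ degrees of freedom. The next lemma trades this number against the spatial scale $\ell$ at which $f$ is examined.

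**Lemma 1.** *Let Assumption 2 hold, and let $f\in\mathcal{CS}$, $0<\varepsilon<1$ and $0<\ell\le1$. If $\ell^{P_{\min}}\le\varepsilon$, then $\omega_r(f,\ell)\lesssim\varepsilon$. Otherwise there is a $\boldsymbol\delta$ such that*

$$
\omega_r(f-f^{\boldsymbol\delta},\ell)\lesssim\varepsilon
\qquad\text{and}\qquad
\max_u\delta_u^{-t_u}\le\ell^{\,b}\varepsilon^{-\tau(b)}\quad\text{for all }b\ge0 .
$$

*For $\ell=1$, this choice also gives $\|f-f^{\boldsymbol\delta}\|_\infty\lesssim\varepsilon$.*

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $0\le s<P_{\min}$. There is a constant $c$ such that, for all large $n$,*

$$
\sup_{f\in\mathcal{CS}}\mathbb P_f\big(\|\hat f-f\|_{H^s(Q)}>\epsilon_n(a,s)\log^cn\big)\le n^{-1}.
$$

### 4.2 Minimax Lower Bound

**Theorem 2.** *Under the conditions of Theorem 1, suppose that $\xi\sim N(0,1)$ is independent of $Z$ and that $R$ is sufficiently large. There is a constant $c>0$ such that, for all large $n$,*

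$$
\inf_{\tilde f}\sup_{f\in\mathcal{CS}}\mathbb P_f\big(\|\tilde f-f\|_{H^s(Q)}\ge c\,\epsilon_n(a,s)\big)\ge\tfrac12 ,
$$

*where the infimum is over all estimators.*

Thus (4.1) is the minimax rate, up to logarithmic factors, for every operator satisfying Assumption 1. The case $a=0$, $s>0$ gives the rate for estimating derivatives of a compositional regression function.

### 4.3 Theoretical Benefits

We compare (4.1) with three natural benchmarks.

First, ignoring the structure gives the exponent $(P_{\min}-s)/(2P_{\min}+2a+d)$. Since $T_i\le d$, the rate (4.1) is never slower.

Second, take $s=0$ and combine the regression rate with the stability exponent $P_{\min}/(P_{\min}+a)$. This is the route of Abraham and Deo (2023). It gives $n^{-1/A}$ with

$$
A=2+\tau(0)+\frac{2a}{P_{\min}}+\frac{a\,\tau(0)}{P_{\min}}.
$$

Our rate is $n^{-1/(2+\tau(2a))}$, and $\tau(2a)\le\tau(0)+2a/P_{\min}$. The improvement is therefore polynomial for every class and every $a>0$.

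Third, one might expect the worst of the layerwise rates $n^{-(p_i-s)/(2p_i+2a+t_i)}$. This is false in general.

**Example 1 (Coupled layers).** Let $f=g\circ h$, where $h$ is a function of ten variables with smoothness 2 and $g$ is Lipschitz. Take $a=2$ and $s=0$.

| Benchmark | Rate |
|---|---|
| Outer layer alone | $n^{-1/7}$ |
| Inner layer alone | $n^{-1/9}$ |
| **Minimax rate** | $n^{-1/11}$ |
| Structure ignored | $n^{-1/16}$ |
| Regression rate with stability | $n^{-1/21}$ |

If $g$ has smoothness 2 instead, the minimax rate becomes $n^{-1/9}$. Both classes have intrinsic smoothness 2 and intrinsic dimension 10. These two numbers therefore do not determine the rate in an inverse problem.

**Example 2 (Generalized additive model).** Let $f(x)=g(\sum_kh_k(x_k))$, with all functions of smoothness $p\ge1$. Treat the sum as a middle layer of sufficiently high smoothness. Then (4.1) equals the univariate rate $n^{-(p-s)/(2p+2a+1)}$.

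## 5. Extension to a Nonlinear Problem

Let $\mathcal O$ be a bounded smooth domain containing $Q$. Fix $\chi_0\in C_c^\infty(\mathcal O)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $Q$, and fix smooth positive boundary data $U_0$. For $f\in\mathcal{CS}$, put $V_f=R+\chi_0f\ge0$ and let $U_f$ solve

$$
\tfrac12\nabla^2U_f=V_fU_f\ \text{ in }\mathcal O,\qquad U_f=U_0\ \text{ on }\partial\mathcal O .
$$

We observe $Y=U_f(Z)+\xi$, where $Z$ is uniform on $\mathcal O$ and $\xi\sim N(0,1)$ is independent of $Z$.

**Theorem 3.** *Let Assumption 2 hold with $a=2$. There is an estimator, depending on the parameters of $\mathcal{CS}$, whose $L^2(Q)$ error is $\lessapprox\epsilon_n(2,0)$ with probability $1-O(n^{-1})$, uniformly over $\mathcal{CS}$. For sufficiently large $R$, the lower bound of Theorem 2 holds with $a=2$ and $s=0$.*

Nickl, van de Geer and Wang (2020) treat this problem over Sobolev classes. Abraham and Deo (2023) treat compositions with Sobolev components and an exponential link, so their class differs somewhat from ours. Our proof reduces the equation to a linear problem, an idea also used by Koers, Szabó and van der Vaart (2024).

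Unknown operators, losses of negative order and the exact logarithmic factors are not covered here.

## Appendix

### A.1 Preliminary Facts

We write $g\in\mathcal H^p$ when every component of $g$ lies in $\mathcal H^p(C)$ for a constant $C$ depending only on the fixed parameters.

**(F1)** If $g\in\mathcal H^\mu$ and $h\in\mathcal H^\nu$, then $g\circ h\in\mathcal H^{\min(\mu,\nu,\mu\nu)}$. If $\mu\le k$, then $\omega_k(g,\ell)\lesssim\ell^\mu$. In particular, $\mathcal{CS}\subset\mathcal H^{P_{\min}}$.

**(F2)** Fix a Schwartz kernel on $\mathbb R^t$ whose Fourier transform is supported in $[-1,1]^t$ and equals one near zero. Let $g^\delta$ be the convolution of $g\in\mathcal H^p$ with this kernel at scale $\delta\le1$, taken in its $t$ active variables. Then $g^\delta\in\mathcal H^p$ and $\|g-g^\delta\|_\infty\lesssim\delta^p$. If $p>1$, then $\operatorname{Lip}(g-g^\delta)\lesssim\delta^{p-1}$. By Bernstein's inequality, $\|\partial^\nu g^\delta\|_\infty\le R'\delta^{-|\nu|}$, with $R'$ independent of $\nu$ and $\delta$.

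**(F3)** For $0\le b\le r$, we have $\|g\|_{H^b}^2\asymp\sum_j4^{jb}\|\Pi_jg\|^2$. For $j\ge1$, vanishing moments and Whitney's inequality give $\|\Pi_jg\|\lesssim\omega_r(g,2^{-j})$.

**(F4)** (Lu et al., 2021, Theorem 1.1.) Let $F\in C^\rho([0,1]^t)$ and $l,w\in\mathbb N$. Some ReLU network of width $17\rho^{t+1}3^tt(w+2)\log_2(8w)$ and depth $18\rho^2(l+2)\log_2(4l)+2t$ approximates $F$ uniformly within

$$
85(\rho+1)^t8^\rho\|F\|_{C^\rho}(lw)^{-2\rho/t}.
$$

**(F5)** For fixed $d$, the pseudo-dimension of $\mathcal F(L,W)$ is $O(L^2W^2\log(LW))$ (Bartlett et al., 2019). The covering bound of Haussler (1992) then gives $B_k\lessapprox4^k$.

**(F6)** Consider $n$ independent copies of a variable with variance at most $\sigma^2$. Their median of means with $B\le n$ blocks has error at most $\sigma\sqrt{8B/n}$ with probability at least $1-e^{-B/8}$. This follows from the inequalities of Chebyshev and Hoeffding.

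### A.2 DNN Approximation

**Proof of Lemma 1.** The first claim follows from (F1). Suppose now that $\ell^{P_{\min}}>\varepsilon$. Put $m=\lceil\max_ip_i\rceil$ and $b'=b/\alpha$, and write

$$
\bar\ell=\ell^\alpha=\varepsilon^x,\qquad 0\le x<1/\min_i\bar p_i\le1 .
$$

**Step 1: Telescoping.** Let $\tilde g_u=g_u^{\delta_u}$. Then $f-f^{\boldsymbol\delta}=\sum_u\Psi_u\circ h_u$, where

$$
h_u=\tilde g_{u-1}\circ\cdots\circ\tilde g_0,\qquad G_u=g_{L_*}\circ\cdots\circ g_{u+1},\qquad \Psi_u=G_u\circ g_u-G_u\circ\tilde g_u .
$$

For each $u$ we choose $\delta_u=\varepsilon^y$, with $y\ge0$ independent of $b$, so that

$$
\omega_r(\Psi_u\circ h_u,\ell)\lesssim\varepsilon,\qquad b'x+t_uy\le\tau(b). \tag{A.1}
$$

This proves the lemma, because $\ell^{-b}=\varepsilon^{-b'x}$.

**Step 2: Layers up to the last rough layer.** Suppose some $p_i<1$, and let $v$ be the last such index. For $u\le v$, take $y=1/p_u^*$. Hölder continuity of $G_u$ gives $\|\Psi_u\|_\infty\lesssim\varepsilon$. Since $x\le1$ and $P_v=\alpha$,

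$$
b'x+t_uy\le\frac{b+\alpha_ut_u/\bar p_u}{\alpha}\le\frac{b+T_v}{P_v}\le\tau(b).
$$

**Step 3: The remaining layers.** Now assume $p_k\ge1$ for all $k\ge u$. Drop the index $u$ and put

$$
\beta=\min_{k<u}\bar p_k,\qquad\gamma=\min_{k>u}p_k,
$$

with an empty minimum equal to $m$. Since $\alpha_u=\alpha$, the definition of $\tau$ gives

$$
\frac{b'}{\min_i\bar p_i}\le\tau(b),\qquad\frac{b'+t}{p}\le\tau(b),\qquad\frac{b'+t/p}{p_w}\le\tau(b)\quad(w>u). \tag{A.2}
$$

If $x\le1/p$, take $y=1/p$. Then $\|\Psi\|_\infty\lesssim\varepsilon$, and (A.2) gives (A.1). When $\ell=1$ we have $x=0$, so this case and Step 2 prove the sup-norm claim.

Assume henceforth that $x>1/p$. Then $p>1$ and $\bar\ell^p\le\varepsilon$. We first note that, for $\Theta\in\mathcal H^\mu$ with $1\le\mu\le m$,

$$
\omega_m(\Theta\circ h,\ell)\lesssim\bar\ell^\mu+\operatorname{Lip}(\Theta)\,\bar\ell^\beta. \tag{A.3}
$$

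If $\alpha<1$, then $\beta=1$ and $h$ varies by $O(\bar\ell)$ on a ball of radius $m\ell$, which proves (A.3). If $\alpha=1$, replace $h$ on that ball by its Taylor polynomial, at a cost $O(\operatorname{Lip}(\Theta)\ell^\beta)$. The composition of $\Theta$ with this polynomial has bounded local $\mathcal H^\mu$ norm, so its $m$th differences are $O(\ell^\mu)$.

Let $e=g-\tilde g$. If $\gamma>1$, write $\Psi=\Phi\cdot e$ with $\Phi=\int_0^1\nabla G(\tilde g+ze)\,dz$. By (F1), $\Phi$ is bounded and

$$
\omega_m(\Phi\circ h,\ell)\lesssim\bar\ell^{\min(\gamma-1,p,\beta)}.
$$

In the Leibniz formula for a difference of order $2m$, each term has a factor differenced at least $m$ times. Apply (A.3) to $e$, and use (F2) and $r\ge2m$, to obtain

$$
\omega_r(\Psi\circ h,\ell)\lesssim\bar\ell^p+\delta^{p-1}\bar\ell^\beta+\delta^p\bar\ell^{\gamma-1}. \tag{A.4}
$$

For $\gamma=1$, the same bound follows from $\|\Psi\|_\infty\lesssim\delta^p$.

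When $\gamma>1$ there is a second bound. We have $\Psi\in\mathcal H^{p\wedge\gamma}$ and

$$
D\Psi=DG(g)\,De+\{DG(g)-DG(\tilde g)\}\,D\tilde g .
$$

Hence $\operatorname{Lip}(\Psi)\lesssim\delta^{p-1}+\delta^{p\min(1,\gamma-1)}$, and (A.3) gives

$$
\omega_r(\Psi\circ h,\ell)\lesssim\bar\ell^{p\wedge\gamma}+\big(\delta^{p-1}+\delta^{p\min(1,\gamma-1)}\big)\bar\ell^\beta. \tag{A.5}
$$

**Step 4: Choice of scale.** Take $y=\max(0,y_1,y_2)$, where

$$
y_1=\frac{1-\beta x}{p-1},\qquad
y_2=\begin{cases}\dfrac{1-(\gamma-1)x}{p},&x\le1/\gamma,\\[2ex]\dfrac{1-\beta x}{p\min(1,\gamma-1)},&x>1/\gamma.\end{cases}
$$

In the second case $\gamma>1$, because $x<1$. The first part of (A.1) follows from (A.4) when $x\le1/\gamma$, and from (A.5) otherwise.

For the second part, we check each possible value of $y$. The expression $b'x+ty$ is affine in $x$, so it suffices to compare endpoints with (A.2).

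- For $y=0$, use $x\le1/\min_i\bar p_i$.
- If $y_1>0$, then $x\in[1/p,1/\beta]$. At the endpoints, $y_1\le1/p$ and $y_1=0$, respectively.
- If $x\le1/\gamma$, then $\gamma<p$, so $\gamma=p_w$ for some $w>u$. At the endpoints of $[1/p,1/\gamma]$, we have $y_2\le1/p$ and $y_2=1/(\gamma p)$.
- Suppose $x>1/\gamma$ and $y_2>0$. If $\gamma\ge\min(2,p)$, then $y_2\le y_1$. Otherwise $\gamma=p_w<2$ for some $w>u$, and $x\in[1/\gamma,1/\beta]$. At the endpoints, $y_2\le1/(\gamma p)$ and $y_2=0$.

This proves (A.1). ∎

**Lemma A.1.** *There is a constant $C_0$ with the following property for all large $n$. If $k\le\log_2n$ and $4^k\ge C_0\max_u\delta_u^{-t_u}$, then some $F\in\mathcal N_k$ satisfies $\|F-f^{\boldsymbol\delta}\|\le2/n$.*

*Proof.* Choose $D$ so that $[-D/2,D/2]$ contains $[0,1]$ and the ranges of all smoothed components, with a margin of one. Put $\rho=\lceil\log^2n\rceil$. By (F2), a component of $\tilde g_u$, rescaled to the unit cube, has $C^\rho$ norm at most $R'(D/\delta_u)^\rho$.

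For large $C_0$ we have $(l_kw_k)^{2/t_u}\ge8e^2D/\delta_u$. Then (F4) gives an error of at most $85R'(\rho+1)^{t_u}e^{-2\rho}\le e^{-\rho}$. The network has depth $O(l_k\log^5n)$ and width $O(w_k\log^{2d+3}n)$.

Place the components in parallel and compose the layers. Hölder continuity bounds the total error by $O(e^{-\alpha\rho})\le1/n$. For large $n$, the network fits the prescribed architecture and clipping has no effect on $Q$. Passing to the net adds at most $1/n$. ∎

### A.3 Proofs of the Results in Section 4

**Proof of Theorem 1.**

**Step 1: An oracle inequality.** By (2.2) and (F3), the variable $Y\psi_{\phi_{gg'}}(Z)$ has variance $O(4^{ja})$. At each level there are at most $N_k^2$ pairs with $k(g)\vee k(g')=k$, and $e^{-B_k/8}\le(nN_k)^{-2}$. By (F6) and a union bound, for large $n$ the following holds at all levels with probability at least $1-1/n$:

$$
|\hat\mu_{gg'}-\langle f,\phi_{gg'}\rangle|\le\operatorname{pen}(g)+\operatorname{pen}(g').
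$$

Work on this event and write $f_j=\Pi_jf$. Every candidate satisfies $C_j(g)\le\|f_j-g\|+2\operatorname{pen}(g)$. If $g\ne\hat f_j$, using $g$ as the competitor in $C_j(\hat f_j)$ gives

$$
C_j(\hat f_j)\ge\|\hat f_j-g\|-\|f_j-g\|-2\operatorname{pen}(g).
$$

Since $\hat f_j$ minimizes $C_j$,

$$
\|\hat f_j-f_j\|\le\min_{g\in\mathcal G_j}\big\{3\|f_j-g\|+4\operatorname{pen}(g)\big\}. \tag{A.6}
$$

**Step 2: Network sizes.** Put

$$
\bar\tau=\max_i\frac{2a+2s+T_i}{P_i-s},\qquad b=2a+2s+s\bar\tau,\qquad\varepsilon=n^{-1/(2+\bar\tau)}.
$$

Then $\tau(b)=\bar\tau$ and $\varepsilon=\epsilon_n(a,s)$. Apply Lemma 1 with $\ell=2^{-j}$ and accuracy $\varepsilon_j=2^{-js}\varepsilon$.

In the first case of the lemma, $j\ge1$ and (F3) gives $\|f_j\|\lesssim\varepsilon_j$. Take $g=0$ in (A.6).

In the second case, $\|\Pi_j(f-f^{\boldsymbol\delta})\|\lesssim\varepsilon_j$, where for $j=0$ we use the sup-norm claim. Moreover,

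$$
1\le H:=\max_u\delta_u^{-t_u}\le2^{-jb}\varepsilon_j^{-\bar\tau}=n\varepsilon_j^2\,4^{-ja}.
$$

In particular $\varepsilon_j\ge n^{-1/2}$. Take the least $k\ge1$ with $4^k\ge C_0H$. By (F5), $B_k\lessapprox H\le n\varepsilon^2$, so this $k$ is retained for large $n$. With $F$ from Lemma A.1, the candidate $g=\Pi_jF$ satisfies

$$
\|f_j-g\|\lesssim\varepsilon_j,\qquad\operatorname{pen}(g)\lessapprox2^{ja}\sqrt{H/n}\le\varepsilon_j .
$$

Thus $2^{js}\|\hat f_j-f_j\|\lessapprox\varepsilon$ for all $j\le J$. By (F1) and (F3),

$$
\|\hat f-f\|_{H^s}^2\lessapprox(J+1)\varepsilon^2+\sum_{j>J}4^{j(s-P_{\min})}\lessapprox\varepsilon^2 .\qquad∎
$$

**Proof of Theorem 2.**

**Step 1: Maps that raise frequency.** Let $\iota$ be a smooth, bounded, nondecreasing function with bounded derivatives that equals the identity on $[-1,1]$. Let $m_0=\lambda$ be a large power of 3.

If $p_k\ge1$, set $m_{k+1}=m_k$ and $z_k=\iota$.

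If $p_k<1$, let $m_{k+1}$ be the least power of 3 not below $m_k^{p_k}$. Define $z_k$ as follows. On each grid interval of $[0,1]$ of length $1/m_{k+1}$, it traverses that same interval $m_k/m_{k+1}$ times at constant speed, alternately upward and downward. It starts upward, and the ratio is odd, so $z_k$ is continuous. Extend it by constants outside $[0,1]$. Then

$$
|z_k(y)-z_k(y')|\le\min\Big\{\frac{m_k}{m_{k+1}}|y-y'|,\ |y-y'|+\frac2{m_{k+1}}\Big\},
$$

which shows that $z_k\in\mathcal H^{p_k}$.

In both cases $m_k\asymp\lambda^{\alpha_k}$. The map $z_k$ preserves Lebesgue measure on $[0,1]$. It sends each grid interval of length $1/m_k$ affinely onto one of length $1/m_{k+1}$.

Take a nonzero $\eta\in C_c^\infty(\frac14,\frac34)$, symmetric about $\frac12$, and a large even integer $\rho$. Let $\zeta=\eta^{(\rho)}$, and let $\Gamma$ be its 1-periodic extension. Since $\Gamma$ is even,

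$$
\Gamma(m_{k+1}z_k(y))=\Gamma(m_ky),\qquad y\in[0,1]. \tag{A.7}
$$

**Step 2: Two families.** Fix $i$ and consider either of the following choices.

- **(A)** $u=i$ and $m'=m_i$.
- **(B)** $u<i$, $p_u>1$, and $m'$ is the largest power of 3 not exceeding $m_u^{1/p_u}$.

Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac34]$. Put $M=(m')^{t_u}$. For $\theta\in\{\pm1\}^M$, define

$$
S_\theta(y)=\sum_{\nu\in\{0,\ldots,m'-1\}^{t_u}}\theta_\nu\prod_{k\le t_u}\chi(m'y_k-\nu_k).
$$

Fix $0<c\le1/8$ with $c\|\zeta\|_\infty\le1$. Each layer $k<u$ applies $z_k$ to the first coordinate and $\iota$ to coordinates $2,\ldots,t_u$. Assumption 2 provides enough coordinates for this. From layer $u$ onward only the first output is used. All unused outputs are zero.

- In (A), layer $i$ outputs $c\,m_i^{-p_i}\Gamma(m_iy_1)S_\theta(y)$.
- In (B), layer $u$ outputs $\iota(y_1)+c\,m_u^{-1}S_\theta(y)$. Each layer $u<k<i$ applies $z_k$, and layer $i$ outputs $c\,m_i^{-p_i}\Gamma(m_iy_1)$.

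Put $A_{i+1}=m_i^{-p_i}$ and $A_{k+1}=A_k^{p_k\wedge1}$. A later layer $k$ applies $\iota$ if $p_k\ge1$, and $y\mapsto A_k^{p_k}\iota(y/A_k)$ otherwise. These maps are linear on the range of their inputs.

Every layer has bounded Hölder norm, so the resulting functions $f_\theta$ belong to $\mathcal{CS}$ for large $R$. In (B), the output of layer $u$ is increasing in $y_1\in[0,1]$ for large $\lambda$, and it fixes 0 and 1. Hence (A.7) applies. For $x_1\in[0,1]$ we obtain

$$
f_\theta(x)=\begin{cases}\varepsilon\,\Gamma(m_uy_1)S_\theta(y)&\text{in (A)},\\ \varepsilon\,\Gamma\big(m_uy_1+cS_\theta(y)\big)&\text{in (B)}.\end{cases}
$$

Here $y$ is the input of layer $u$, and $\varepsilon=c\,m_i^{-p_i^*}\asymp\lambda^{-P_i}$. For $x_1\notin[0,1]$, the value $f_\theta(x)$ does not depend on $\theta$. Also $M\asymp\lambda^T$, with $T=\alpha_it_i$ in (A) and $T=\alpha_ut_u/p_u$ in (B).

**Step 3: Separation.** If $x$ is uniform on $Q$, then $y$ is uniform on $[0,1]^{t_u}$. Consider the middle part of a cell on which $\theta_\nu\ne\theta'_\nu$. There $|f_\theta-f_{\theta'}|$ equals $2\varepsilon|\Gamma(m_uy_1)|$ in (A), and $\varepsilon|\Gamma(m_uy_1+c)-\Gamma(m_uy_1-c)|$ in (B). Neither periodic function vanishes identically. Hence

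$$
\|f_\theta-f_{\theta'}\|^2\gtrsim\varepsilon^2M^{-1}\#\{\nu:\theta_\nu\ne\theta'_\nu\}. \tag{A.8}
$$

**Step 4: Cancellation.** Fix $b\ge0$ and a bounded measurable set $E\subset\mathbb R^{d-1}$. We claim that, for $\rho$ large enough,

$$
\Big|\int_{[0,1]\times E}f_\theta\,\phi\Big|\lesssim\varepsilon\lambda^{-b}\|\phi\|_{H^b(\mathbb R^d)}. \tag{A.9}
$$

Fix $x_2,\ldots,x_d$ and a grid interval of length $1/\lambda$ in $x_1$. Use the coordinate $z\in[0,1]$ given by the position of $m_uy_1$ in its unit cell, so that $\partial_z=\pm\lambda^{-1}\partial_{x_1}$. On this interval,

$$
f_\theta=\varepsilon w\,\zeta(z+\vartheta(z)),\qquad|w|\le1,\quad|\vartheta|\le\tfrac18,\quad|\vartheta^{(k)}|\lesssim\sigma^k\quad(k\ge1),
$$

where $w$ does not depend on $z$. In (A), $\vartheta=0$ and we take $\sigma=0$. In (B), $\sigma=m'/m_u\lesssim\lambda^{-\alpha_u(1-1/p_u)}$.

We have $\zeta(z+\vartheta)=\{(1+\vartheta')^{-1}\partial_z\}^\rho\,\eta(z+\vartheta)$, and $\eta(z+\vartheta)$ vanishes near both endpoints. Integrate by parts $\rho$ times. Each derivative falls either on $\phi$, giving a factor $\lambda^{-1}$, or on a coefficient, giving a factor $O(\sigma)$. Summing over the intervals and integrating over $E$ gives

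$$
\Big|\int_{[0,1]\times E}f_\theta\phi\Big|\lesssim\varepsilon\sum_{k=0}^\rho\sigma^{\rho-k}\lambda^{-k}\|\partial_1^k\phi\|_{L^2(\mathbb R^d)},
$$

with $0^0=1$.

Apply this bound to the part of $\phi$ with frequencies at most $\lambda$. Terms with $k\ge b$ are $O(\varepsilon\lambda^{-b}\|\phi\|_{H^b})$. So are the other terms, once $\rho$ is large enough that $\sigma^{\rho-b}\lesssim\lambda^{-b}$. The remaining part of $\phi$ has $L^2$ norm $O(\lambda^{-b}\|\phi\|_{H^b})$ and is handled by Cauchy–Schwarz. This proves (A.9).

Taking $E=[0,1]^{d-1}$ and extending test functions from $Q$, we obtain $\|f_\theta\|_{-b}\lesssim\varepsilon\lambda^{-b}$ for $b\in\{a,s\}$.

**Step 5: Conclusion.** The Varshamov–Gilbert lemma gives more than $2^{M/8}$ sign vectors at mutual Hamming distance at least $M/8$. For two of them, let $D=f_\theta-f_{\theta'}$. By (A.8), duality and Assumption 1,

$$
\|D\|_{H^s}\ge\frac{\|D\|^2}{\|D\|_{-s}}\gtrsim\lambda^{s-P_i},\qquad
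\mathrm{KL}=\frac n2\|KD\|_{L^2(\mathbb P_Z)}^2\lesssim n\lambda^{-2P_i-2a}.
$$

Let $\lambda$ be the least power of 3 exceeding $(C_1n)^{1/(2P_i+2a+T)}$. For large $C_1$, every divergence is at most one tenth of $\log2^{M/8}$. Fano's inequality (Tsybakov, 2009, Theorem 2.5) then shows that every estimator errs by at least a constant multiple of $n^{-(P_i-s)/(2P_i+2a+T)}$ with probability at least $1/2$ under some $f_\theta$.

This covers every term in $T_i$ except $\alpha_ut_u$ with $u<i$ and $p_u\le1$. For such a term, use family (A) at layer $u$. It has the same $T$ and satisfies $P_u=\alpha\le P_i$. Since $(P-s)/(2P+2a+T)$ increases with $P$, it gives a lower bound at least as large. Maximizing over the finitely many choices proves the theorem. ∎

### A.4 Proof of the Result in Section 5

**Proof of Theorem 3.** The potentials $V_f$ are nonnegative and uniformly Hölder. The maximum principle and Schauder estimates give, uniformly in $f$,

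$$
U_f\gtrsim1,\qquad\|U_f\|_{C^2(\bar{\mathcal O})}\lesssim1
$$

(Gilbarg and Trudinger, 2001). For $g\in L^2(\mathcal O)$, solve $(\frac12\nabla^2-V_{f'})\phi=g$ with zero boundary values. Elliptic regularity gives $\|\phi\|_{H^2}\lesssim\|g\|_{L^2}$, and integration by parts gives

$$
\int_{\mathcal O}(U_f-U_{f'})g=\int_{\mathcal O}\chi_0(f-f')\,U_f\phi .
$$

Consequently,

$$
\|U_f-U_{f'}\|_{L^2(\mathcal O)}\lesssim\|\chi_0(f-f')\|_{H^{-2}(\mathbb R^d)}. \tag{A.10}
$$

*Lower bound.* Use the families from the proof of Theorem 2. Their differences vanish for $x_1\notin[0,1]$. Apply (A.9) with $b=2$ to test functions multiplied by $\chi_0$. Together with (A.10), this bounds the divergences by $O(n\lambda^{-2P_i-4})$. Step 5 then applies with $a=2$ and $s=0$.

*Upper bound.* Split the sample in half and put $\varepsilon_0=\epsilon_n(0,0)$. Cover the components of layer $u$ uniformly on a bounded box, to accuracy $\varepsilon_0^{p_u/p_u^*}$. The standard entropy bound for Hölder balls yields a subset of $\mathcal{CS}$ that is an $O(\varepsilon_0)$-net in the sup norm on $\mathcal O$. Its log-cardinality is $O(\varepsilon_0^{-\tau(0)})=O(n\varepsilon_0^2)$.

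On the first half of the sample, fit $U_{f'}$ by least squares over this net, and call the result $\check U$. By (A.10), Bernstein's inequality and a union bound,

$$
\|\check U-U_f\|_{L^2(\mathcal O)}\lesssim\varepsilon_0
$$

with probability $1-O(n^{-1})$. Since $\check U$ is itself a solution, $1/\check U$ is bounded in $C^2$.

On the second half, run the procedure of Section 3 with $a=2$ and two changes. First, let $\Pi_j$ project onto those level-$j$ Daubechies wavelets on $\mathbb R^d$ whose supports meet $Q$. Choose the coarsest level so that all these supports lie where $\chi_0=1$, and take the network nets on a cube containing $\mathcal O$. Second, replace $Y\psi_\phi(Z)$ by

$$
\frac{|\mathcal O|}{2}\,Y\,\nabla^2(\phi/\check U)(Z)-R\int\phi .
$$

Condition on the first half. This variable has variance $O(\|\phi\|_{H^2}^2)$. Integration by parts shows that its mean is $\int\tilde f\phi$, where $\tilde f=V_fU_f/\check U-R$. On the set where $\chi_0=1$, we have $\tilde f-f=V_f(U_f-\check U)/\check U$. Hence

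$$
\sum_j\|\Pi_j(\tilde f-f)\|_{L^2(\mathbb R^d)}^2\lesssim\varepsilon_0^2 .
$$

The oracle inequality (A.6) holds with $\tilde f$ in place of $f$. Returning to $f$ adds at most $4\|\Pi_j(\tilde f-f)\|_{L^2(\mathbb R^d)}$ at level $j$. Step 2 of the proof of Theorem 1 is unchanged, and $f=\sum_j\Pi_jf$ on $Q$. Therefore

$$
\|\hat f-f\|_{L^2(Q)}\lessapprox\epsilon_n(2,0)+\varepsilon_0\le2\epsilon_n(2,0).\qquad∎
$$
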